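\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Osc}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\title[Jump and oscillation bounds: a short proof]{A short proof of the jump and oscillation bounds in a general Gaussian context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarino, Ciatti and Sj\"ogren recently proved two endpoint estimates for a general, nonsymmetric Ornstein--Uhlenbeck semigroup and its invariant measure: an $L^p$ jump inequality and a uniform oscillation inequality of weak type $(1,1)$, both of order $2$. We deduce both from one comparison with the Euclidean heat semigroup, stopped at time $(1+|x|)^{-2}$. The total variation of the difference is controlled pointwise by two elementary positive operators. No earlier estimate for the Ornstein--Uhlenbeck semigroup is used.
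\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ and $B$ be real $n\times n$ matrices. Assume that $Q$ is symmetric and positive definite and that the spectrum of $B$ lies in the open left half-plane. Write $G_\Sigma$ for the centered Gaussian density in $\R^n$ with covariance $\Sigma$, and set
\begin{equation}\label{Qt}
Q_t=\int_0^t e^{sB}Qe^{sB^*}\,ds,\qquad 0<t\le\infty .
\end{equation}
The Ornstein--Uhlenbeck semigroup is
\[
\Hs_tf(x)=\int G_{Q_t}(u-e^{tB}x)\,f(u)\,du,\qquad t>0,
\]
and its invariant measure is $d\gamma_\infty=G_{Q_\infty}\,dx$. In general, $\Hs_t$ is not self-adjoint on $L^2(\gamma_\infty)$.

For symmetric diffusion semigroups, $L^p$ bounds for variations, oscillations and jumps can be obtained from martingale inequalities \cite{JR,MSZ}. Le Merdy and Xu \cite{LMX} obtained variation and oscillation bounds for a class of nonsymmetric semigroups which includes $(\Hs_t)$. The remaining endpoint questions for $(\Hs_t)$ were settled by Casarino, Ciatti and Sj\"ogren in \cite{CCSvar,CCSjump,CCS}. The two main results of \cite{CCS} are Theorems \ref{thm:jump} and \ref{thm:osc} below.

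In \cite{CCS}, the jump inequality is proved by hypercontractivity for large $t$. For small $t$, the global part is split into four families of kernels, which are estimated by interpolation and a weighted Schur test. The oscillation inequality uses the weak type estimates of \cite{CCSvar}. These depend on polar-like coordinates, on a bound for the number of zeros of the time derivative of the Mehler kernel, and on a sharpening \cite{CCSmult} of the maximal theorem proved in \cite{CCSmax} by the forbidden zones method. For the local part, both theorems use \cite{CCSjump}, where the heat kernel is reached through a partition of unity and a chain of intermediate kernels.

The purpose of this paper is to prove both theorems without these tools. We conjugate $\Hs_t$ so that it acts on $L^p(dx)$, and we split only the time axis, at $\sigma(x)=(1+|x|)^{-2}$. There are three steps.
\begin{enumerate}
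\item For $t\le\sigma(x)$, the logarithm of the quotient of the conjugated kernel and the heat kernel is a quadratic polynomial with small terms. The error is therefore controlled by a positive operator $S$ which is bounded on every $L^p(dx)$.
\item For $t>\sigma(x)$ and $p>1$, the conjugated kernel is a geometric mean of two Gaussians whose centers drift apart. This gives enough decay for the same operator $S$ to apply.
\item For $t>\sigma(x)$ and $p=1$, the total variation is controlled by the average of one integrable function along the orbits of a linear flow. The weak type of this average follows from Fubini's theorem.
\end{enumerate}
Beyond textbook harmonic analysis, the only result we quote in the proofs is the jump inequality for the Euclidean heat semigroup.

Several ingredients have antecedents. Localization at the scale $1/(1+|x|)$ goes back to Muckenhoupt \cite{Mu} and Sj\"ogren \cite{Sj}. Conjugation by a power of the Gaussian density is a familiar device; see \cite{GMMST,Pe}. The rings in Section \ref{s:prelim} come from \cite{CCSvar}, and the idea of comparing with the heat semigroup from \cite{CCSjump}. Versions of the kernel bounds in Lemma \ref{lem:kernel}, which we prove directly, are in \cite{CCSmax,CCSmult}. Two expressions for the Mehler kernel also appear in \cite{CCS}, where they are used in complementary regions. The flow in step (3) is the one defining the coordinates in \cite{CCSmax}. Lemma \ref{lem:orbit} is akin to the radial integration used there and in \cite{GMMST}, and its proof is modeled on Calder\'on's transference argument \cite{Ca}. What we believe to be new is the pair of pointwise dominations in steps (2) and (3), and the short route to the theorems that they give.

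\subsection*{Contents of the sections}
Section \ref{s:ineq} contains the definitions, the two theorems and their Euclidean counterparts. In Section \ref{s:prelim} we estimate the kernel and introduce the decomposition and the operator $S$. Step (1) is carried out in Section \ref{s:small}. Step (2) and the jump inequality occupy Section \ref{s:jump}, and step (3) and the oscillation inequality Section \ref{s:osc}.

\subsection*{Notation}
The positive constants $c$ and $C$, and those implicit in $\lesssim$ and $\simeq$, depend at most on $n,Q,B$ and $p$. A dot means $\partial_t$, and $\|\cdot\|_p$ is the norm in $L^p(\R^n,dx)$. We write
\[
\tau=\min(t,1),\qquad \Phi_t(y)=t^{-n/2}\exp(-c|y|^2/t).
\]
The constant $c$ in $\Phi_t$ may decrease from one occurrence to the next. In particular, $\Phi_t(y)$ absorbs any fixed power of $1+|y|/\sqrt t$.

\section{Jump and oscillation inequalities}\label{s:ineq}

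\subsection{Definitions and main results}
Let $a$ be a continuous function on $\R_+=(0,\infty)$, and let $\|a\|_{v(1)}$ be its total variation. For $\lambda>0$, the counting function $N_\lambda(a)$ is the supremum of those $N\ge0$ for which there are points $0<t_0<\dots<t_N$ with $|a(t_i)-a(t_{i-1})|>\lambda$ for $1\le i\le N$. The oscillation of order $2$ along a given sequence $0<t_0<\dots<t_N$ is
\[
\Osc(a)=\Osc^2_{\{t_i\},N}(a)=\Big(\sum_{i=1}^N\ \sup_{t_{i-1}\le t\le t_i}|a(t)-a(t_i)|^2\Big)^{1/2}.
\]
For a family of operators, these quantities are taken in the variable $t$, at each point $x$.

\begin{theorem}[{\cite[Theorem 2.2]{CCS}}]\label{thm:jump}
If $1<p<\infty$ and $f\in L^p(\gamma_\infty)$, then
\[
\sup_{\lambda>0}\big\|\lambda\,N_\lambda(\Hs_tf)^{1/2}\big\|_{L^p(\gamma_\infty)}\lesssim\|f\|_{L^p(\gamma_\infty)}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.4]{CCS}}]\label{thm:osc}
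If $f\in L^1(\gamma_\infty)$, then
\[
\sup_{N\ge1}\ \sup_{0<t_0<\dots<t_N}\big\|\Osc^2_{\{t_i\},N}(\Hs_tf)\big\|_{L^{1,\infty}(\gamma_\infty)}\lesssim\|f\|_{L^1(\gamma_\infty)}.
\]
\end{theorem}

It is also shown in \cite{CCS} that the order $2$ cannot be lowered; we do not return to that point.

Jumps and oscillations are stable under stopping and under perturbations of bounded variation. This is standard (compare \cite{JSW}), and we need it in the following form.

\begin{lemma}\label{lem:perturb}
Let $a(t)=b(t\wedge\sigma)+r(t)$, where $b$ and $r$ are continuous and $\sigma>0$. Then
\[
\lambda N_\lambda(a)^{1/2}\le\lambda N_{\lambda/4}(b)^{1/2}+2\|r\|_{v(1)},
\qquad
\Osc(a)\le2\,\Osc(b)+\|r\|_{v(1)}.
\]
\end{lemma}

\begin{proof}
Let $b^\sigma(t)=b(t\wedge\sigma)$. Stopping does not increase the counting function, and it at most doubles each supremum in the definition of $\Osc$. The second inequality follows, since $\Osc$ is a seminorm dominated by $\|\cdot\|_{v(1)}$.

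For the first, consider $N$ consecutive intervals across each of which $a$ changes by more than $\lambda$. Let $N'$ be the number of those across which $r$ changes by more than $\lambda/2$. Then $\sqrt{N'}\le N'\le2\|r\|_{v(1)}/\lambda$. Across each of the other intervals, $b^\sigma$ changes by more than $\lambda/2$. Start at the left endpoint of the first of them. In each of them, in turn, choose an endpoint at which $b^\sigma$ differs by more than $\lambda/4$ from its value at the previous point. This shows that $N-N'\le N_{\lambda/4}(b^\sigma)\le N_{\lambda/4}(b)$.
\end{proof}

\subsection{The heat semigroup}
Let $w_t=G_{tQ}$ and $W_tg=w_t*g$. The next proposition is known; see \cite[Theorems 2.4 and 2.7]{Liu}. We include an argument which shows the uniformity in the sequence $(t_i)$.

\begin{proposition}\label{prop:heat}
\leavevmode
\begin{enumerate}
\item[(a)] For $1<p<\infty$ and $\lambda>0$, one has $\|\lambda N_\lambda(W_tg)^{1/2}\|_p\lesssim\|g\|_p$.
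\item[(b)] For $\alpha>0$, one has $|\{\Osc(W_tg)>\alpha\}|\lesssim\|g\|_1/\alpha$, uniformly in $N$ and $(t_i)_0^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $U$ be a positivity preserving operator on a $\sigma$-finite measure space, contractive on $L^1$ and $L^\infty$, with $U1=U^*1=1$. By \cite[Theorem 1.2]{MSZ} (Theorem 1.5 in the arXiv version), the sequence $((U^*)^mU^mg)_{m\in\N}$ satisfies the inequality in (a), with a constant depending only on $p$. Take $U=W_{2^{-k}}$ and let $k\to\infty$, using continuity in $t$ and monotone convergence.

(b) We begin with an $L^2$ bound. The multiplier of $W_t$ is $e^{-t\ell}$, where $\ell(\xi)=\langle Q\xi,\xi\rangle/2$. Fix $i$, let $\delta=t_i-t_{i-1}$, and write $W_{t_{i-1}}g=\psi_0+\psi_1$, where $\psi_0$ carries the frequencies with $\delta\ell\le1$ and $\psi_1$ the others. If $\mathcal M$ is the Hardy--Littlewood maximal operator, then
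\[
\sup_{t_{i-1}\le t\le t_i}|W_tg-W_{t_i}g|\lesssim\int_0^\delta|\partial_sW_s\psi_0|\,ds+\mathcal M\psi_1 .
\]
The square of the $L^2$ norm of the right-hand side is at most a constant times
\[
\int\min(1,\delta\ell)^2e^{-2t_{i-1}\ell}\,|\hat g|^2\,d\xi\lesssim\int\big(e^{-t_{i-1}\ell}-e^{-t_i\ell}\big)|\hat g|^2\,d\xi .
\]
The sum over $i$ telescopes, so $\|\Osc(W_tg)\|_2\lesssim\|g\|_2$.

Now $\Osc(W_tg)=\|K*g\|_X$, where $X$ is the $\ell^2$ sum of the spaces $C[t_{i-1},t_i]$ and $K(y)=(w_t(y)-w_{t_i}(y))_{i,t}$. This kernel satisfies
\[
\|\nabla K(y)\|_X\lesssim\int_0^\infty|\nabla\dot w_t(y)|\,dt\lesssim\int_0^\infty t^{-3/2}\Phi_t(y)\,dt\simeq|y|^{-n-1}.
\]
By the vector-valued Calder\'on--Zygmund theorem \cite[Theorem 5.6.1]{Gr}, these two bounds imply the weak type $(1,1)$, with a constant depending only on $n$ and on the constants in them.
\end{proof}

\section{Preliminaries}\label{s:prelim}

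A linear change of variables replaces $B$ by $Q_\infty^{-1/2}BQ_\infty^{1/2}$ and $Q$ by $Q_\infty^{-1/2}QQ_\infty^{-1/2}$. We may thus assume that $Q_\infty=I$, so that
\[
d\gamma_\infty=(2\pi)^{-n/2}e^{-R(x)}\,dx,\qquad R(x)=|x|^2/2 .
\]
Then \eqref{Qt} gives $Q_t=I-e^{tB}e^{tB^*}$, and differentiation at $t=0$ yields $B+B^*=-Q$. Define
\[
D_t=e^{-tB^*},\qquad u_t=D_{-t}u=e^{tB^*}u,\qquad \widetilde Q_t=I-e^{tB^*}e^{tB}.
\]
We have
\begin{equation}\label{flow}
\partial_t|D_tx|^2=\langle QD_tx,D_tx\rangle\simeq|D_tx|^2,\qquad t\in\R,
\end{equation}
and the same holds with $e^{-tB}$ in place of $D_t$. Hence $|e^{tB}x|$ and $|e^{tB^*}x|$ lie between $e^{-Ct}|x|$ and $e^{-ct}|x|$ for $t\ge0$. It follows that all eigenvalues of $Q_t$ and $\widetilde Q_t$ are comparable to $\tau$, and that $\|e^{tB}-I\|\lesssim\tau$.

\subsection{The conjugated kernel and its derivative}
Set
\[
P_t(x,u)=G_{Q_t}(u-e^{tB}x),\qquad \widetilde P_t(x,u)=G_{\widetilde Q_t}(x-u_t).
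\]
Then
\begin{equation}\label{reverse}
G_I(x)\,P_t(x,u)=G_I(u)\,\widetilde P_t(x,u),
\end{equation}
because each side is the centered Gaussian density in $\R^{2n}$ with covariance
$\left(\begin{smallmatrix}I&e^{tB^*}\\ e^{tB}&I\end{smallmatrix}\right)$.

From now on, fix $1\le p<\infty$ and $f\in L^p(\gamma_\infty)$, and let $g=e^{-R/p}f$. Thus $\|g\|_p\simeq\|f\|_{L^p(\gamma_\infty)}$. We work with
\[
T_tg(x)=e^{-R(x)/p}\,\Hs_tf(x)=\int k_t(x,u)\,g(u)\,du .
\]
By \eqref{reverse}, the kernel is
\begin{equation}\label{mean}
k_t=e^{(R(u)-R(x))/p}\,P_t=P_t^{1-1/p}\,\widetilde P_t^{1/p}.
\end{equation}

\begin{lemma}\label{lem:kernel}
For all $t>0$ and $x,u\in\R^n$,
\[
k_t(x,u)\lesssim\Phi_\tau(x-u_t),\qquad
|\dot k_t(x,u)|\lesssim\Big(\frac{e^{-ct}}\tau+\frac{|u_t|}{\sqrt\tau}\Big)\Phi_\tau(x-u_t).
\]
If $p>1$, both right-hand sides may be multiplied by $\exp(-c|u-e^{tB}x|^2/\tau)$.
\end{lemma}

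\begin{proof}
The assertions about $k_t$ follow from \eqref{mean} and the size of the eigenvalues of $Q_t$ and $\widetilde Q_t$. Since $k_t/\widetilde P_t$ does not depend on $t$, we have $\dot k_t=k_t\,\partial_t\log\widetilde P_t$. With $\eta=\widetilde Q_t^{-1}(x-u_t)$ and $\Gamma_t=\partial_t\widetilde Q_t=e^{tB^*}Qe^{tB}$,
\[
\partial_t\log\widetilde P_t=-\tfrac12\tr(\widetilde Q_t^{-1}\Gamma_t)+\tfrac12\langle\Gamma_t\eta,\eta\rangle+\langle\eta,B^*u_t\rangle .
\]
Here $\|\Gamma_t\|\lesssim e^{-ct}$ and $|\eta|\lesssim|x-u_t|/\tau$. So this expression is bounded by a constant times $(e^{-ct}/\tau+|u_t|/\sqrt\tau)(1+|x-u_t|^2/\tau)$, and $\Phi_\tau$ absorbs the last factor.
\end{proof}

For fixed $x$, the lemma gives Gaussian decay in $u$, locally uniformly in $t$. Hence $t\mapsto T_tg(x)$ is $C^1$, and we may differentiate under the integral sign.

\subsection{The decomposition}
Let $\Omega_j=\{x:\ j\le R(x)<j+1\}$ for $j\in\N$, and $\Omega_{-1}=\emptyset$. The functions $g_j=g\,\mathbf 1_{\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}}$ satisfy
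\begin{equation}\label{overlap}
\sum_{j\ge0}\|g_j\|_p^p\le3\|g\|_p^p .
\end{equation}
With $\sigma(x)=(1+|x|)^{-2}$, we define the remainder $r_t$ by
\begin{equation}\label{dec}
T_tg(x)=W_{t\wedge\sigma(x)}\,g_j(x)+r_t(x),\qquad x\in\Omega_j .
\end{equation}
The function $t\mapsto r_t(x)$ is continuous, and its total variation is at most $V_0(x)+V_\infty(x)$, where
\[
V_0(x)=\int_0^{\sigma(x)}\big|\partial_t(T_tg-W_tg_j)(x)\big|\,dt,\qquad
V_\infty(x)=\int_{\sigma(x)}^\infty|\partial_tT_tg(x)|\,dt .
\]

\subsection{A positive operator}
Set
\[
\theta_t(x)=\min\Big(\sqrt t\,(1+|x|),\ \frac1{\sqrt t\,(1+|x|)}\Big),\qquad
Sg(x)=\int_0^2\theta_t(x)\,(\Phi_t*|g|)(x)\,\frac{dt}t .
\]
The first term in the minimum is the smaller one precisely when $t\le\sigma(x)$. The next lemma holds for each value of the constant $c$ in $\Phi_t$. Since $Sg$ increases as $c$ decreases, we can use the smallest of the finitely many values that occur below.

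\begin{lemma}\label{lem:S}
For $1\le q\le\infty$ one has $\|Sg\|_q\lesssim\|g\|_q$. Moreover,
\begin{equation}\label{single}
\theta_t(x)\,(\Phi_t*|g|)(x)\lesssim Sg(x),\qquad 0<t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^\infty\theta_t(x)\,dt/t=4$ for every $x$, which gives the case $q=\infty$. The quotient $(1+|x|)/(1+|u|)$ and its inverse are at most $1+|x-u|$, so $\theta_t(x)\le(1+|x-u|)\,\theta_t(u)$. Therefore
\[
\int_0^2\!\int\theta_t(x)\,\Phi_t(x-u)\,dx\,\frac{dt}t\lesssim\int_0^2\theta_t(u)\,\frac{dt}t\le4 .
\]
This gives the case $q=1$, and interpolation the other cases. Finally, \eqref{single} holds because $\theta_t\Phi_t\lesssim\theta_s\Phi_s$ for $t\le s\le2t$.
\end{proof}

\section{The comparison for small times}\label{s:small}

\begin{proposition}\label{prop:small}
If $1\le p<\infty$, then $V_0\lesssim Sg$.
\end{proposition}

\begin{proof}
Let $x\in\Omega_j$ and $0<t\le\sigma(x)$. We write
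\[
v=x-u,\qquad \theta=\theta_t(x)=\sqrt t\,(1+|x|)\le1,\qquad Z=1+|v|^2/t,
\]
and we abbreviate $k_t(x,u)$ and $w_t(v)$ to $k$ and $w$. Observe that
\begin{equation}\label{monomials}
t+|v|^2+|x||v|+t|x|^2\lesssim\theta Z .
\end{equation}
In particular, since $R(u)-R(x)=|v|^2/2-\langle x,v\rangle$,
\begin{equation}\label{Rdiff}
|R(u)-R(x)|\lesssim\theta Z .
\end{equation}
Further, $|v|\le|x-D_tx|+|D_t(x-u_t)|\lesssim\sqrt t+|x-u_t|$. So Lemma \ref{lem:kernel} yields $k+w\lesssim\Phi_t(v)$.

The matrices $M_t=Q_t/t$ and $L_t=(e^{tB}-I)/t$ extend smoothly to $0\le t\le1$, with $M_t$ positive definite and $M_0=Q$. Since $e^{tB}x-u=v+tL_tx$,
\begin{align*}
-2\log\frac{P_t}{w}={}&\log\frac{\det M_t}{\det Q}+\Big\langle\frac{M_t^{-1}-Q^{-1}}t\,v,v\Big\rangle\\
&+2\langle M_t^{-1}L_tx,v\rangle+t\,\langle M_t^{-1}L_tx,L_tx\rangle .
\end{align*}
All the coefficients are smooth on $[0,1]$, and the first term vanishes at $t=0$. Thus the four terms, and their images under $t\partial_t$, are bounded by multiples of the four terms in \eqref{monomials}. By \eqref{mean} and \eqref{Rdiff}, the function $\Lambda=\log(k/w)$ then satisfies
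\[
|\Lambda|+t|\dot\Lambda|\lesssim\theta Z .
\]
Now $\dot k-\dot w=k\dot\Lambda+(k-w)\,\partial_t\log w$, where $|k-w|\le(k+w)|\Lambda|$ and $|\partial_t\log w|\lesssim Z/t$. Absorbing the powers of $Z$, we get
\[
|\dot k-\dot w|\lesssim\theta\,t^{-1}\Phi_t(v).
\]

It remains to replace $g$ by $g_j$ in the heat term. If $u\notin\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}$, then $|R(u)-R(x)|\ge1$. So $\theta Z\gtrsim1$ by \eqref{Rdiff}, and
\[
|\dot w|\lesssim t^{-1}Zw\lesssim\theta\,t^{-1}\Phi_t(v).
\]
The last two estimates give $|\partial_t(T_tg-W_tg_j)(x)|\lesssim t^{-1}\theta_t(x)\,(\Phi_t*|g|)(x)$. Integration in $t$ ends the proof.
\end{proof}

\section{The strong type $(p,p)$ of jumps}\label{s:jump}

When $p>1$, the operator $S$ also controls all the remaining times.

\begin{proposition}\label{prop:p}
If $1<p<\infty$, then $V_\infty\lesssim Sg$.
\end{proposition}

\begin{proof}
Let $d=|x-u_t|+|u-e^{tB}x|$. The identity
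\[
\widetilde Q_tx=(x-u_t)+e^{tB^*}(u-e^{tB}x)
\]
shows that $\tau|x|\lesssim d$. Then also $|x-u|\le|x-e^{tB}x|+d\lesssim d$, and hence
\[
d^2/\tau\gtrsim|x-u|^2/\tau+\tau|x|^2 .
\]
Moreover, $\sqrt\tau\,|u_t|\le e^{-ct}\big(\sqrt\tau\,|x|+|x-u|/\sqrt\tau\big)$. The case $p>1$ of Lemma \ref{lem:kernel} therefore implies
\[
|\dot k_t(x,u)|\lesssim\frac{e^{-ct}}\tau\,e^{-c\tau|x|^2}\,\Phi_\tau(x-u).
\]
For $t\ge\sigma(x)$ we have $e^{-c\tau|x|^2}\lesssim(1+\sqrt\tau\,|x|)^{-1}\le\theta_\tau(x)$. Thus
\[
V_\infty(x)\lesssim\int_0^1\theta_t(x)\,(\Phi_t*|g|)(x)\,\frac{dt}t+\theta_1(x)\,(\Phi_1*|g|)(x)\lesssim Sg(x),
\]
by \eqref{single}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Fix $\lambda>0$ and let $\lambda_j=\lambda e^{-(j+1)/p}$. For $x\in\Omega_j$, a jump of $\Hs_tf(x)$ larger than $\lambda$ is a jump of $T_tg(x)$ larger than $\lambda_j$. Apply Lemma \ref{lem:perturb} to \eqref{dec}, and use Propositions \ref{prop:small} and \ref{prop:p}. In $\Omega_j$ this gives
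\[
e^{-R/p}\,\lambda N_\lambda(\Hs_tf)^{1/2}\lesssim\lambda_jN_{\lambda_j}(T_tg)^{1/2}\lesssim\lambda_jN_{\lambda_j/4}(W_tg_j)^{1/2}+Sg .
\]
We raise this to the power $p$, integrate over $\Omega_j$ and sum over $j$. By Proposition \ref{prop:heat}(a), \eqref{overlap} and Lemma \ref{lem:S},
\[
\big\|\lambda N_\lambda(\Hs_tf)^{1/2}\big\|_{L^p(\gamma_\infty)}^p\lesssim\sum_j\|g_j\|_p^p+\|Sg\|_p^p\lesssim\|g\|_p^p\simeq\|f\|_{L^p(\gamma_\infty)}^p .\qedhere
\]
\end{proof}

\section{The oscillation bound}\label{s:osc}

In this section $p=1$. Our second positive operator is defined, for Borel functions $h\ge0$, by
\[
\mathcal Ah(x)=(1+|x|)^2\int_0^1h(D_sx)\,ds .
\]

\begin{lemma}\label{lem:orbit}
For all $\alpha>0$, one has $\gamma_\infty\{e^R\mathcal Ah>\alpha\}\lesssim\|h\|_1/\alpha$.
\end{lemma}

\begin{proof}
Call this level set $E$. By \eqref{flow}, $R(D_sy)\ge R(y)+cs|y|^2$ for $s\ge0$. So each $y\in E$ satisfies
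\[
\int_0^1e^{-R(D_sy)}\,ds\lesssim\frac{e^{-R(y)}}{(1+|y|)^2}\le\frac1\alpha\int_0^1h(D_sy)\,ds .
\]
Fix $x\in\R^n$. If $s_0\in[0,1]$ and $D_{s_0}x\in E$, we take $y=D_{s_0}x$ and obtain
\[
\int_{s_0}^1e^{-R(D_sx)}\,ds\lesssim\frac1\alpha\int_0^2h(D_sx)\,ds .
\]
Letting $s_0$ tend to the infimum of all such values, we see that
\[
\int_0^1(\mathbf 1_Ee^{-R})(D_sx)\,ds\lesssim\frac1\alpha\int_0^2h(D_sx)\,ds .
\]
This is trivially true if there is no such $s_0$. Now integrate with respect to $dx$, and use the fact that $\det D_s\simeq1$ for $0\le s\le2$.
\end{proof}

\begin{proposition}\label{prop:one}
There is a function $h\ge0$ such that $V_\infty\lesssim\mathcal Ah$ and $\|h\|_1\lesssim\|g\|_1$.
\end{proposition}

\begin{proof}
First let $\sigma(x)\le t\le1$, so that $t^{-1/2}\le1+|x|$. Since $|u_t|\le|x|+|x-u_t|$, Lemma \ref{lem:kernel} gives
\[
|\dot k_t(x,u)|\lesssim\frac{1+|x|}{\sqrt t}\,\Phi_t(x-u_t)=(1+|x|)^2\,\theta_t(x)\,\Phi_t(x-u_t).
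\]
Here $\theta_t(x)\simeq\theta_t(D_tx)$ and $|x-u_t|\simeq|D_tx-u|$. Applying \eqref{single} at the point $D_tx$, we get $|\partial_tT_tg(x)|\lesssim(1+|x|)^2\,Sg(D_tx)$. Consequently,
\begin{equation}\label{middle}
\int_{\sigma(x)}^1|\partial_tT_tg(x)|\,dt\lesssim\mathcal A(Sg)(x).
\end{equation}

To treat $t\ge1$, we define
\[
\beta(t,u)=\frac{e^{-ct}+|u_t|}{(1+|u_t|)^2},\qquad
h_\infty(y)=\int\!\int_0^\infty\beta(t,u)\,\Phi_1(y-u_t)\,dt\,|g(u)|\,du .
\]
By \eqref{flow}, $-\partial_t|u_t|\simeq|u_t|$. Therefore
\[
\int_0^\infty\beta(t,u)\,dt\lesssim1+\int_0^\infty\frac{d\rho}{(1+\rho)^2}=2,
\]
so that $\|h_\infty\|_1\lesssim\|g\|_1$. Let $t\ge1$ and $0\le s\le1$. Lemma \ref{lem:kernel} and the inequality $1+|u_t|\le(1+|x|)(1+|x-u_t|)$ yield
\begin{align*}
|\dot k_t(x,u)|&\lesssim(1+|x|)^2\,\beta(t,u)\,\Phi_1(x-u_t)\\
&\lesssim(1+|x|)^2\,\beta(t-s,u)\,\Phi_1(D_sx-u_{t-s}).
\end{align*}
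The second step holds because $u_{t-s}=D_su_t$ and $|D_sy|\simeq|y|$. We integrate against $|g(u)|\,du\,dt$ and then average over $s$, obtaining
\[
\int_1^\infty|\partial_tT_tg(x)|\,dt\lesssim\mathcal Ah_\infty(x).
\]
In view of \eqref{middle} and Lemma \ref{lem:S}, we can take $h=Sg+h_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Fix $N$ and $(t_i)_0^N$; no constant below depends on them. Apply Lemma \ref{lem:perturb} to \eqref{dec}, and use Propositions \ref{prop:small} and \ref{prop:one}. In $\Omega_j$ this gives
\[
\Osc(\Hs_tf)=e^R\,\Osc(T_tg)\lesssim e^j\,\Osc(W_tg_j)+e^RSg+e^R\mathcal Ah .
\]
The term $e^RSg$ is in $L^1(\gamma_\infty)$ by Lemma \ref{lem:S}, and $e^R\mathcal Ah$ is in $L^{1,\infty}(\gamma_\infty)$ by Lemma \ref{lem:orbit}. In both cases the (quasi)norm is at most $C\|g\|_1$. For the first term, Proposition \ref{prop:heat}(b) and \eqref{overlap} show that
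\begin{align*}
\sum_j\gamma_\infty\{x\in\Omega_j:\ e^j\,\Osc(W_tg_j)(x)>\alpha\}
&\lesssim\sum_je^{-j}\,\big|\{\Osc(W_tg_j)>e^{-j}\alpha\}\big|\\
&\lesssim\frac1\alpha\sum_j\|g_j\|_1\lesssim\frac{\|g\|_1}\alpha .
\end{align*}
Since $\|g\|_1\simeq\|f\|_{L^1(\gamma_\infty)}$, the theorem is proved.
\end{proof}

\begin{remark}
The estimates for $V_0$ and $V_\infty$ concern the total variation, so they transfer other inequalities as well. For the heat semigroup, the jumps of order $2$ and the variations of order $\varrho>2$ are of weak type $(1,1)$ \cite[Theorems 2.4 and 2.6]{Liu}. Using these facts in place of Proposition \ref{prop:heat}(b), and the levels $\lambda_j$ of Section \ref{s:jump} for the jumps, the last proof also gives the weak type $(1,1)$ theorems of \cite{CCSjump} and \cite{CCSvar}.
\end{remark}

\end{document}
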